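\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\rr{{\mathbb R}}
\def\fz{\infty}
\def\lz{\lambda}
\def\dz{\delta}
\def\ez{\epsilon}
\def\gz{\gamma}
\def\sz{\sigma}
\def\wz{\widetilde}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Existence of hyperbolic motions to a class of Hamiltonians\\
via completing a square
\footnotetext{2020 {\it Mathematics Subject Classification:} 70F10, 70H20, 37J51.
\endgraf {\it Key words and phrases:} hyperbolic motion, $N$-body problem,
Ma\~n\'e's potential, almost minimizer.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}\quad
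Liu, Yan and Zhou proved that the Hamiltonian $\frac12\|p\|^2-F(x)$ has
hyperbolic motions with prescribed positive energy, admissible initial
configuration and collision-free limit shape. Their potential $F\ge0$ is only
lower semicontinuous and may decay logarithmically. The result extends a
theorem of Maderna and Venturelli on the Newtonian $N$-body problem.

\quad\quad
We give a short, self-contained proof under the same hypotheses. Completing a
square in the action shows that a curve of nearly least action stays close to
a uniform straight motion. This one inequality replaces the separate estimates
of length, angle and time in the earlier proof. It holds for arbitrary curves,
so neither the existence of minimizers nor the conservation of energy is
needed for the construction.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Consider $N\ge2$ bodies with masses $m_i>0$ and positions $x_i\in\rr^d$, where
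$d\ge2$. Under Newtonian attraction the configuration
$x=(x_1,\dots,x_N)\in\rr^{dN}$ obeys
\begin{equation}\label{newton}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.
\end{equation}
Gradients are taken with respect to the mass inner product
$\ip xy=\sum_im_i\langle x_i,y_i\rangle$, whose norm is written $\|\cdot\|$.
The collision-free configurations form the connected open set
$$\Omega=\{x\in\rr^{dN}: x_i\ne x_j\ \mbox{for all } i<j\}.$$

In the terminology of Chazy \cite{c22}, a solution is a {\it hyperbolic motion
along} $v\in\Omega$ if $x(t)=tv+o(t)$ as $t\to\fz$. Chazy \cite{c22} and
Marchal--Saari \cite{ms76} described how a given solution behaves at large
times. Maderna--Venturelli \cite{mv20} showed that $x(0)$ and $v$ can both be
prescribed.

\begin{thm}\label{MV}
Let $x\in\rr^{dN}$, $\lz>0$, and $a\in\Omega$ with $\|a\|=1$. There is a
continuous curve $\gz:[0,\fz)\to\rr^{dN}$ which solves \eqref{newton} for
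$t>0$ and satisfies $\gz(0)=x$ and $\gz(t)=\sqrt{2\lz}\,ta+o(t)$ as $t\to\fz$.
\end{thm}

The proof in \cite{mv20} combines viscosity solutions of the Hamilton--Jacobi
equation with the asymptotic results just mentioned. Liu--Yan--Zhou \cite{lyz}
found a geometric proof that covers a large class of nonsmooth potentials, and
Yu \cite{yu} built on their ideas for homogeneous potentials.
Polimeni--Terracini \cite{pt} reproved Theorem \ref{MV} by minimizing a
renormalized action. Their method was carried over to homogeneous potentials
by Berti--Polimeni--Terracini \cite{bpt} and Wu \cite{wu}. It gives finer
asymptotics than those considered here, but it uses the explicit form of the
potential and, for slow decay, a reference path built from its derivatives.
To our knowledge, \cite{lyz} contains the only earlier proof for the nonsmooth
class.

In this paper we give a short proof of the full theorem of \cite{lyz}. To
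state it, we recall the setting. Let $\Delta$ be the diagonal of
$\rr^d\times\rr^d$. We assume that
\begin{equation}\label{F}
\left\{\begin{aligned}
&F(x)=\sum_{i<j}F_{ij}(x_i,x_j),\quad\mbox{where each }
F_{ij}:(\rr^d\times\rr^d)\setminus\Delta\to[0,\fz)\\
&\mbox{is locally bounded and lower semicontinuous,}
\end{aligned}\right.
\end{equation}
and that, for some continuous $f:(0,\fz)\to(0,\fz)$,
\begin{equation}\label{decay}
\left\{\begin{aligned}
&F_{ij}(x_i,x_j)\le f(|x_i-x_j|)\quad\mbox{whenever } |x_i-x_j|\ge2,\\
&\sum_{l=1}^\fz\Big(2^{-l}\int_{2^l}^{2^{l+1}}f(s)\,ds\Big)^{1/2}<\fz .
\end{aligned}\right.
\end{equation}
Each $F_{ij}$ is extended to $\Delta$ by its lower limit. Thus
$F:\rr^{dN}\to[0,\fz]$ is lower semicontinuous, and it is bounded on compact
subsets of $\Omega$.

All curves below are absolutely continuous on bounded intervals. For $\lz>0$,
the action of $\gz:[0,\sz]\to\rr^{dN}$ and Ma\~n\'e's potential are
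$$A_\lz(\gz)=\int_0^\sz\Big[\frac12\|\dot\gz\|^2+F(\gz)+\lz\Big]\,dt,\qquad
m_\lz(x,y)=\inf\{A_\lz(\gz):\gz\mbox{ joins $x$ to $y$}\},$$
where the duration $\sz>0$ is free. A configuration is {\it admissible} if a
curve of finite action joins it to a point of $\Omega$. This does not depend
on $\lz$, and the set of admissible configurations is denoted by $\wz\Omega$.
A curve $\gz:[0,\fz)\to\wz\Omega$ is an {\it $m_\lz$-geodesic ray with
canonical parameter} if
$$A_\lz(\gz|_{[0,t]})=m_\lz(\gz(0),\gz(t))\quad\mbox{for all } t>0.$$
Such a ray is a {\it hyperbolic motion to the Hamiltonian
$\frac12\|p\|^2-F(x)$ with energy constant $\lz$ along} $v\in\Omega$ if
$\gz(t)=tv+o(t)$. When $F\in C^2(\Omega)$, hyperbolic motions to the system
\begin{equation}\label{system}
\ddot x=\nabla F(x)
\end{equation}
are defined as for \eqref{newton}. The following is \cite[Theorem 1.4]{lyz}.

\begin{thm}\label{main}
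Assume \eqref{F} and \eqref{decay}. Let $\lz>0$, $x\in\wz\Omega$, and
$a\in\Omega$ with $\|a\|=1$.
\begin{enumerate}
\item[(i)] The Hamiltonian $\frac12\|p\|^2-F(x)$ has a hyperbolic motion
$\gz:[0,\fz)\to\wz\Omega$ with energy constant $\lz$ such that
$$\gz(0)=x\quad\mbox{and}\quad\gz(t)=\sqrt{2\lz}\,ta+o(t)\ \mbox{ as } t\to\fz.$$
\item[(ii)] There is $t_0=t_0(x,a,\lz)\ge0$ such that $\gz(t)\in\Omega$ for
all $t\ge t_0$.
\item[(iii)] If $F\in C^2(\Omega)$, then $\gz|_{[t_0,\fz)}$ is a hyperbolic
motion to \eqref{system} along $\sqrt{2\lz}\,a$.
\item[(iv)] If $F\in C^2(\Omega)$ and $\gz$ has no collision in $(0,t_0)$,
then $\gz$ is a hyperbolic motion to \eqref{system} which starts from $x$ and
is along $\sqrt{2\lz}\,a$.
\end{enumerate}
\end{thm}

We keep the outer scheme of \cite{lyz}: join $x$ to far points in the
direction $a$, compare with straight segments, descend through dyadic radii,
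and pass to a limit. The change is in the estimate made at each radius. In
\cite{lyz}, one first constructs exact geodesics and proves that they conserve
energy, which takes work for nonsmooth $F$. One then bounds their Euclidean
length, derives angle bounds from a case analysis of triangles, and finally
converts distance into time. Here these steps are replaced by Lemma \ref{key},
which follows from completing a square and the Cauchy--Schwarz inequality.
That lemma controls position as a function of time, and it asks only for an
upper bound on the action. We can therefore work with almost minimizers and
use compactness just once. No result of \cite{lyz} is used, and the masses are
arbitrary throughout.

\begin{rem}
The square in question is the classical Weierstrass excess of the free
Lagrangian. With the fixed velocity $\sqrt{2\lz}\,a$, it is also the kinetic
term of the renormalized action in \cite{pt}. We choose a new velocity at each
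radius, namely the one pointing to the current endpoint, and we subtract
nothing from $F$. Obtaining rays in every direction by summing small angular
deviations of geodesics is also familiar from first-passage percolation; see
Newman \cite{n95} and Howard--Newman \cite{hn01}.
\end{rem}

Section 2 fixes a normalization and outlines the argument. Sections 3--5
contain one lemma each, and Section 6 proves Theorem \ref{main} and deduces
Theorem \ref{MV}. The Appendix proves the few standard facts about the action
that we use.

\section{Sketch of the proof of Theorem \ref{main}}

It is enough to treat $\lz=\frac12$. Indeed, put $c=\sqrt{2\lz}$ and
$\wz\gz(s)=\gz(s/c)$. Then $A_\lz(\gz)$ is $c$ times the action of $\wz\gz$
for the potential $F/c^2$ and the energy constant $\frac12$. The potential
$F/c^2$ again satisfies \eqref{F} and \eqref{decay}, and each assertion of
Theorem \ref{main} for $\wz\gz$ gives the corresponding one for $\gz$. From
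now on we fix $x$ and $a$ as in the theorem and write
$$A(\gz)=\int_0^\sz\Big[\frac12\|\dot\gz\|^2+\frac12+F(\gz)\Big]\,dt,
\qquad m=m_{1/2}.$$

\medskip
\noindent{\bf Step 1.} For unit vectors $b$ near $a$, the point $2^kb$ can be
reached from $x$ with action at most $2^k(1+\ez_k^2)$, where
$\sum_k\ez_k<\fz$ (Section 3).

\medskip
\noindent{\bf Step 2.} Every curve that does so stays within $5\cdot2^k\ez_k$
of the motion $t\mapsto tb$ (Section 4).

\medskip
\noindent{\bf Step 3.} Hence, if an almost minimizer points near $a$ at radius
$2^k$, its direction at radius $2^{k-1}$ differs by at most $20\ez_k$. For a
curve ending at $2^na$, these errors add up to a small amount, uniformly in
$n$ (Section 5). Letting $n\to\fz$ gives the motion (Section 6).

\section{An upper bound for Ma\~n\'e's potential}

\begin{lem}\label{upper}
There are $\dz\in(0,1)$, an integer $k_0\ge1$ and positive numbers $\ez_k$,
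$k\ge k_0$, with the following properties. The ball
$B=\{b:\|b-a\|\le\dz\}$ lies in $\Omega$, and for all $k\ge k_0$ and all unit
vectors $b\in B$,
\begin{equation}\label{cost}
\|x\|\le2^k\ez_k^2,\qquad m(x,2^kb)+1\le2^k(1+\ez_k^2),\qquad
\rho_k:=20\sum_{l\ge k}\ez_l\le\dz .
\end{equation}
\end{lem}

\begin{proof}
Choose $\dz\in(0,1)$ with $B\subset\Omega$, and then an integer $q\ge1$ such
that $2^{-q}\le|b_i-b_j|\le2^q$ for all $b\in B$ and $i<j$. Put $R=2^{q+1}$.
Let $b\in B$ be a unit vector and let $k>q+1$. By \eqref{decay} and the
substitutions $u=s|b_i-b_j|$,
$$\int_R^{2^k}F(sb)\,ds\le\sum_{i<j}\int_R^{2^k}f(s|b_i-b_j|)\,ds
\le N^22^q\int_2^{2^{k+q}}f(u)\,du.$$
Go from $x$ to $Ra$, then straight to $Rb$ inside the ball $RB\subset\Omega$,
and then straight to $2^kb$ at unit speed. By Lemma \ref{basic}(i) and (iii),
$$m(x,2^kb)\le m(x,Ra)+R\big(1+\sup_{RB}F\big)+2^k+\int_R^{2^k}F(sb)\,ds,$$
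and the first two terms on the right are finite. So the first two inequalities
in \eqref{cost} hold with
$$\ez_k^2=C2^{-k}\Big(1+\int_2^{2^{k+q}}f(u)\,du\Big),$$
where $C$ is a large constant independent of $k$ and $b$.

Write $I_l=\int_{2^l}^{2^{l+1}}f$. Then
$\ez_k\le\sqrt C\,2^{-k/2}\big(1+\sum_{1\le l<k+q}I_l^{1/2}\big)$. Exchanging
the order of summation and using $\sum_{k>l-q}2^{-k/2}\le3\cdot2^{(q-l)/2}$,
we get from \eqref{decay} that
$$\sum_{k>q+1}\ez_k\le3\sqrt C\Big(1+2^{q/2}\sum_{l\ge1}(2^{-l}I_l)^{1/2}\Big)<\fz.$$
It remains to choose $k_0>q+1$ so large that $\rho_{k_0}\le\dz$.
\end{proof}

We keep $\dz$, $B$, $k_0$, $\ez_k$ and $\rho_k$ from now on. Note that
$\ez_k\le\frac1{20}$ and that $\rho_k$ decreases to $0$.

\section{A key observation for curves of small action}

\begin{lem}\label{key}
Let $\|b\|=1$, $r>0$ and $0<\ez\le1$. Suppose that $\gz:[0,\tau]\to\rr^{dN}$
joins $x$ to $rb$, that $\|x\|\le r\ez^2$, and that $A(\gz)\le r(1+\ez^2)$.
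Then
$$\|\gz(t)-tb\|\le5r\ez\quad\mbox{for all } t\in[0,\tau].$$
\end{lem}

\begin{proof}
Integrate the identity
$\frac12\|\dot\gz-b\|^2=\frac12\|\dot\gz\|^2+\frac12-\ip{b}{\dot\gz}$.
Since $F\ge0$, this gives
$$\frac12\int_0^\tau\|\dot\gz-b\|^2\,dt\le A(\gz)-\ip{b}{rb-x}
\le r\ez^2+\|x\|\le2r\ez^2.$$
Also $\tau\le2A(\gz)\le4r$. By the Cauchy--Schwarz inequality,
$$\|\gz(t)-tb\|\le\|x\|+\int_0^\tau\|\dot\gz-b\|\,ds
\le r\ez^2+(4r\cdot4r\ez^2)^{1/2}\le5r\ez.\qedhere$$
\end{proof}

\section{Large time behavior of almost minimizers}

\begin{lem}\label{uniform}
Let $n\ge k_0$, and let $\gz:[0,\sz]\to\rr^{dN}$ join $x$ to $2^na$ with
$A(\gz)\le m(x,2^na)+1$. Then for $k_0\le k\le n$ we have $\sz\ge2^{k-1}$,
$A(\gz|_{[0,2^{k-1}]})\le2^{k+1}$, and
\begin{equation}\label{cone}
\|\gz(t)-ta\|\le\rho_kt\quad\mbox{for all } t\in[2^{k-2},2^{k-1}].
\end{equation}
\end{lem}

\begin{proof}
Put $\tau_n=\sz$. For $k_0\le k<n$, let $\tau_k$ be the first time at which
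$\|\gz\|=2^k$. Since $\|x\|<2^{k_0}$ by \eqref{cost}, these times exist and
increase with $k$. Let $b^{(k)}=2^{-k}\gz(\tau_k)$, a unit vector. We claim
that
\begin{equation}\label{induct}
\|b^{(k)}-a\|\le\rho_{k+1}\quad\mbox{for } k=n,n-1,\dots,k_0.
\end{equation}

This is clear for $k=n$, as $b^{(n)}=a$. Suppose it holds for some $k$. Then
$b^{(k)}\in B$, so Lemma \ref{basic}(ii) and \eqref{cost} give
\begin{equation}\label{action}
A(\gz|_{[0,\tau_k]})\le m(x,2^kb^{(k)})+1\le2^k(1+\ez_k^2).
\end{equation}
By Lemma \ref{key},
\begin{equation}\label{tube}
\|\gz(t)-tb^{(k)}\|\le5\cdot2^k\ez_k\quad\mbox{for all } t\in[0,\tau_k].
\end{equation}
If $k>k_0$, take $t=\tau_{k-1}$. We get
$\|2^{k-1}b^{(k-1)}-\tau_{k-1}b^{(k)}\|\le5\cdot2^k\ez_k$, and comparing the
norms of these two vectors gives $|2^{k-1}-\tau_{k-1}|\le5\cdot2^k\ez_k$.
Together the two bounds yield $\|b^{(k-1)}-b^{(k)}\|\le20\ez_k$. As
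$20\ez_k+\rho_{k+1}=\rho_k$, this proves \eqref{induct} for $k-1$.

Thus \eqref{induct}, \eqref{action} and \eqref{tube} hold for all
$k_0\le k\le n$. Taking $t=\tau_k$ in \eqref{tube} gives
$\sz\ge\tau_k\ge2^k(1-5\ez_k)\ge2^{k-1}$, and then the action bound follows
from \eqref{action}. Finally, for $t\in[2^{k-2},2^{k-1}]$ we have $2^k\le4t$,
so \eqref{tube} and \eqref{induct} give
$\|\gz(t)-ta\|\le20\ez_kt+\rho_{k+1}t=\rho_kt$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1.} For each $n\ge k_0$ choose a curve $\gz^{(n)}$ from $x$ to
$2^na$ with
$$A(\gz^{(n)})\le m(x,2^na)+\frac1n<\fz .$$
By Lemma \ref{uniform}, the curves $\gz^{(n)}$ with $n\ge k$ are defined on
$[0,2^{k-1}]$, and their derivatives are bounded in $L^2$ there. By the
Arzel\`a--Ascoli theorem, weak compactness in $L^2$ and a diagonal argument, a
subsequence converges to a curve $\gz:[0,\fz)\to\rr^{dN}$ with $\gz(0)=x$. On
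each bounded interval the convergence is uniform, and the derivatives converge
weakly in $L^2$. We keep only this subsequence.

The bound \eqref{cone} passes to $\gz$ for every $k\ge k_0$. Since
$\rho_k\to0$, we get $\gz(t)=ta+o(t)$. Since $\rho_k\le\dz$, we also get
$\gz(t)\in tB\subset\Omega$ for all $t\ge t_0:=2^{k_0-2}$.

\medskip
\noindent{\it Step 2.} Fix $t\ge t_0$. For large $n$, both $\gz(t)$ and
$\gz^{(n)}(t)$ lie in the ball $tB$, so $m(\gz(t),\gz^{(n)}(t))\to0$ by
Lemma \ref{basic}(iii). The $L^2$ norm is weakly lower semicontinuous, and
Fatou's lemma applies to the potential term because $F\ge0$ is lower
semicontinuous. Together with Lemma \ref{basic}(i) and (ii), this gives
$$A(\gz|_{[0,t]})\le\liminf_{n\to\fz}A(\gz^{(n)}|_{[0,t]})
\le\liminf_{n\to\fz}\Big[m(x,\gz^{(n)}(t))+\frac1n\Big]\le m(x,\gz(t))<\fz.$$
Hence $A(\gz|_{[0,t]})=m(x,\gz(t))$ for all $t\ge t_0$, and then for all $t>0$
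by Lemma \ref{basic}(ii). Each point of $\gz$ is joined to a point of $\Omega$
by an arc of $\gz$, which has finite action, so $\gz$ takes values in
$\wz\Omega$. This proves (i) and (ii).

\medskip
\noindent{\it Step 3.} By continuity, $\gz$ has no collision in an open
interval containing $[t_0,\fz)$. Under the hypothesis of (iv), it has none in
$(0,\fz)$. So (iii) and (iv) follow from Lemma \ref{euler}.
\end{proof}

Part (iv) applies whenever minimizers are known to avoid interior collisions,
which is how \cite[Corollary 1.5]{lyz} is deduced from it. For $F=U$ this is
Marchal's theorem \cite{m02,ch02,ft04}: {\it if $d\ge2$ and a curve minimizes
$\int[\frac12\|\dot\gz\|^2+U(\gz)]\,dt$ among curves with the same time
interval and the same endpoints, then it has no collision at interior times.}

\begin{proof}[Proof of Theorem \ref{MV}]
The potential $U$ satisfies \eqref{F} and \eqref{decay} with
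$f(s)=s^{-1}\max_{i<j}m_im_j$. Every $x$ is admissible. Indeed, for small
$t>0$ the curve $x+t^{2/3}a$ lies in $\Omega$, and its kinetic energy and
potential are both $O(t^{-2/3})$. By Marchal's theorem, the ray given by
Theorem \ref{main}(i) has no collision for $t>0$. So Theorem \ref{main}(iv)
applies.
\end{proof}

\appendix
\section{Appendix: Properties of Ma\~n\'e's potential and its rays}

We keep the normalization $\lz=\frac12$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] The function $m$ is symmetric and satisfies the triangle inequality.
\item[(ii)] Let $\eta\ge0$, and let $\gz:[0,\sz]\to\rr^{dN}$ join $y$ to $z$
with $A(\gz)\le m(y,z)+\eta<\fz$. Then
$A(\gz|_{[0,t]})\le m(y,\gz(t))+\eta$ for all $t\in(0,\sz]$.
\item[(iii)] If $K\subset\Omega$ is compact and convex, then
$m(y,z)\le(1+\sup_KF)\|y-z\|$ for all $y,z\in K$. Moreover, $m(y,z)<\fz$ for
all $y\in\wz\Omega$ and $z\in\Omega$.
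\end{enumerate}
\end{lem}

\begin{proof}
For (i), reverse and concatenate curves. For (ii), note that
$m(y,z)\le m(y,\gz(t))+A(\gz|_{[t,\sz]})$, insert this in the hypothesis, and
subtract the finite number $A(\gz|_{[t,\sz]})$ from both sides. For the first
part of (iii), run along the segment at unit speed, or, if $y=z$, rest there
for an arbitrarily short time. The second part follows from the first and (i),
because any two points of the connected open set $\Omega$ are joined by a
polygonal path in $\Omega$.
\end{proof}

\begin{lem}\label{euler}
Let $\gz$ be an $m$-geodesic ray with canonical parameter. Then
$\frac12\|\dot\gz\|^2-F(\gz)=\frac12$ almost everywhere. If $F\in C^2(\Omega)$
and $\gz$ has no collision in an open interval $J\subset(0,\fz)$, then $\gz$
is a $C^2$ solution of \eqref{system} on $J$.
\end{lem}

\begin{proof}
For $t,\theta>0$, the curve $s\mapsto\gz(s/\theta)$, $0\le s\le\theta t$, has
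action
$$\frac1\theta\int_0^t\frac12\|\dot\gz\|^2\,ds
+\theta\int_0^t\Big[F(\gz)+\frac12\Big]\,ds.$$
This is finite and minimal at $\theta=1$, so the two integrals are equal.
Differentiating in $t$ gives the first assertion.

For $\xi\in C_c^\fz(J;\rr^{dN})$ and large $t$, the function
$h\mapsto A((\gz+h\xi)|_{[0,t]})$ is differentiable near $h=0$ and minimal at
$h=0$. Hence
$$\int_J\big[\ip{\dot\gz}{\dot\xi}+\ip{\nabla F(\gz)}{\xi}\big]\,ds=0.$$
So $\ddot\gz=\nabla F(\gz)$ on $J$ in the sense of distributions. The right
side is continuous, and therefore $\gz$ is a $C^2$ solution.
\end{proof}

\end{document}
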